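# Sharp convergence rates for absorbed diffusions with common noise and loss-dependent coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Ledger proved that diffusions absorbed at zero, whose correlation is a piecewise Lipschitz function of the absorbed fraction, converge in law to the solution of a nonlinear SPDE. We prove well-posedness and a polynomial rate of convergence for every initial law and for a larger class of coefficients. If the coefficients jump at $k$ loss levels, then for almost every choice of these levels the error is at most $N^{-2^{-k-1}+o(1)}$. This exponent is optimal for every $k$: each discontinuity can halve it.

## 1. Introduction

### The model

Fix $T>0$, $K\ge1$, $k\ge0$ and thresholds $0<\theta_1<\dots<\theta_k<1$. For $0\le j\le k$ let
$$\mathfrak c_j=(b_j,\beta_j,\gamma_j):[0,T]\times\mathbb R\times[0,1]\to\mathbb R^3$$
be Borel. Our only assumption is:

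**(H)** Each component of $\mathfrak c_j(t,x,\ell)$ is bounded by $K$ and is $K$-Lipschitz in $x$ and in $\ell$, and $\beta_j\ge 1/K$.

Put $\jmath(\ell)=\#\{i:\theta_i\le\ell\}$, $(b,\beta,\gamma)(t,x,\ell)=\mathfrak c_{\jmath(\ell)}(t,x,\ell)$ and $a=\beta^2+\gamma^2$. Let $\nu_0$ be any probability measure on $(0,\infty)$. Take variables $\xi_i\sim\nu_0$ and Brownian motions $W,B^1,B^2,\dots$, all independent. The particle system is
$$
\begin{gathered}
dX^i_t=b(t,X^i_t,L^N_t)\,dt+\beta(t,X^i_t,L^N_t)\,dB^i_t+\gamma(t,X^i_t,L^N_t)\,dW_t,\qquad X^i_0=\xi_i,\\
\nu^N_t=\frac1N\sum_{i\le N}1_{t<\tau_i}\,\delta_{X^i_t},\qquad L^N_t=1-\nu^N_t(0,\infty),
\end{gathered}\tag{1}
$$
where $\tau_i$ is the first zero of $X^i$. It is solved successively between absorption times. The limit equation is
$$
\nu_t(\phi)=\nu_0(\phi)+\int_0^t\nu_s\big(b\phi'+\tfrac12a\phi''\big)\,ds+\int_0^t\nu_s(\gamma\phi')\,dW_s,\tag{2}
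$$
with coefficients evaluated at $(s,\cdot,L_s)$, where $L_s=1-\nu_s(0,\infty)$.

A *solution* is an adapted process of sub-probability measures on $(0,\infty)$ such that, for each $\phi\in C_c^\infty[0,\infty)$ with $\phi(0)=0$, (2) holds almost surely for all $t$. The filtration may be any one for which $W$ is a Brownian motion.

### Previous results

Bush et al. [2] treated constant coefficients. There the particles are independent given $W$, so the rate $N^{-1/2}$ is classical.

Hambly and Ledger [4, Theorems 1.1 and 1.2] proved convergence in law of $(\nu^N,W)$ and pathwise uniqueness. In addition to (H), they assume that:

- $\beta=\sigma\sqrt{1-\rho^2}$ and $\gamma=\sigma\rho$, where $\sigma=\sigma(t,x)$ does not depend on the loss and $\rho=\rho(t,\ell)$ does not depend on position;
- $b$ and $\sigma$ are $C_b^2$ in $x$, and $\partial_t\sigma$ is integrable in $x$;
- $\nu_0$ has an $L^2$ density and superexponential tails.

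Their uniqueness holds among solutions with strictly increasing loss that satisfy a priori tail, boundary and concentration estimates.

Hambly and Søjmark [5] added linearly growing drifts, dependence on the whole measure, and a contagion term. They keep the same form of the noise, $L^2$ initial densities, and the same uniqueness class. Neither [4] nor [5] gives a rate.

Related models include absorption without common noise [3] and killing at a bounded intensity, for which [8] gives the rate $N^{-1/2}$ under additional hypotheses. I know of no earlier rate for (1) with loss-dependent correlation, even when $k=0$.

### New results

Let $d(\mu,\mu')=\sup_{x\ge0}|\mu(x,\infty)-\mu'(x,\infty)|$. This distance dominates the difference of the losses. Write $Y_N\prec N^{-r}$ if $P(Y_N>N^{-r+\kappa})\to0$ for every $\kappa>0$.

**Theorem 1 (well-posedness).** Under (H), for every $\nu_0$, equation (2) has a solution, and it is pathwise unique among all solutions. It is adapted to $W$, and $L$ is continuous and strictly increasing. Moreover $\nu_t$ is the conditional law, given $W$, of a killed particle with coefficients $(b,\beta,\gamma)(t,\cdot,L_t)$. For every Lipschitz $\phi$ with $\phi'\in L^1$, including $\phi=1$,
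$$\sup_{t\le T}|\nu^N_t(\phi)-\nu_t(\phi)|\to0\quad\text{in probability.}$$

**Theorem 2 (rates).** Under (H), for every $\nu_0$ and every $A>0$,
$$\sup_{N^{-A}\le t\le T}d(\nu^N_t,\nu_t)\prec N^{-r}\tag{3}$$
holds with

- **(a)** $r=\frac12(\alpha/2)^k$ for all thresholds, where $\alpha\in(0,1]$ depends only on $K$; in particular $r=\frac12$ if $k=0$;
- **(b)** $r=2^{-k-1}$ for Lebesgue-almost every $(\theta_1,\dots,\theta_k)$, when the $\mathfrak c_j$ and $\nu_0$ are fixed;
- **(c)** $r=2^{-k-1}$ for all thresholds, if $\mathfrak c_0,\dots,\mathfrak c_{k-1}$ are constant.

If $\nu_0(0,x)=O(x^\delta)$ as $x\to0$ for some $\delta>0$, then also $\sup_{0\le t\le T}|L^N_t-L_t|\prec N^{-r}$.

The last condition holds for every $L^2$ density. Case (c) contains the tranche-wise constant correlation model that motivated [4].

**Theorem 3 (optimality).** Let $k\ge0$, $T=k+1$, and let $\nu_0$ be arbitrary. Take $b=0$, $\sigma=1$ and $\rho(t,\ell)=\varrho\,1\{t<\jmath(\ell)\}$. If $\varrho>0$ is small enough, then for almost every threshold vector in a nonempty open set,
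$$\liminf_{N\to\infty} P\big(|L^N_T-L_T|\ge N^{-2^{-k-1}-\kappa}\big)\ge\tfrac12\qquad\text{for every }\kappa>0.$$

These coefficients satisfy the assumptions of [4].

The rates concern the pathwise error, with the same $W$ in (1) and (2). We do not remove the factor $N^\kappa$, do not decide whether exceptional thresholds occur in (b), and do not treat the additional interactions of [5].

### Method

We show that $L^N$ is an approximate fixed point of the limiting problem, and that approximate fixed points are stable. The first step uses chaining over all monotone loss paths. The second uses the $H^{-1}$ energy method of [4], from which we also take the comparison with unkilled particles and the splitting at thresholds. To these we add a trace inequality, Nash's smoothing argument [7], and a singular Gronwall argument of Nagumo type, which handles arbitrary $\nu_0$.

## 2. One particle in a given environment

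Work on a filtered space $(\Omega,P)$ satisfying the usual conditions and carrying $W$. An *environment* is a progressive random field $c_t(x)=(b_t,\beta_t,\gamma_t)(x)$ whose components are bounded by $K$ and $K$-Lipschitz in $x$, with $\beta\ge1/K$. Let $|c_s-\tilde c_s|$ denote the supremum over $x$ and over the components, and put $\|c-\tilde c\|_t^2=\int_0^t|c_s-\tilde c_s|^2ds$.

Let $(\Omega',P')$ be the canonical space of $\xi\sim\nu_0$ and an independent Brownian motion $B$. Under $\mathbb P=P\otimes P'$, let $X=X^c$ solve
$$dX=b_t(X)\,dt+\beta_t(X)\,dB+\gamma_t(X)\,dW,\qquad X_0=\xi,$$
on the whole line. Let $\tau$ be its first zero and $M_t=\min_{s\le t}X_s$. Define the following random objects on $\Omega$:
$$\nu^c_t=P'(X_t\in\cdot\,,\ \tau>t),\qquad \Gamma^c_t=P'(\tau\le t).$$
By Itô's formula and stochastic Fubini, $\nu^c$ solves the *linear equation*, meaning (2) with the coefficients $c_s$.

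Unless stated otherwise, constants $C$ depend only on $K,T,k$ and the exponents $p,\kappa$. We use three standard estimates, valid also conditionally on $\xi$, for $p\ge2$:
$$\mathbb E\sup_{s\le v\le s+h}|X_v-X_s|^p\le Ch^{p/2},\tag{4}$$
$$\mathbb P\Big(\|c-\tilde c\|_t\le\delta,\ \sup_{s\le t}|X^c_s-X^{\tilde c}_s|>R\delta\Big)\le CR^{-p},\tag{5}$$
$$\mathbb P(M_t\ge\xi-y)\le Cy/\sqrt t.\tag{6}$$
For (5), stop when $\|c-\tilde c\|_s$ exceeds $\delta$ and use the Burkholder and Gronwall inequalities. For (6), a time change gives $X_s-\xi\le\hat B_{A_s}+K^3A_s$, with $\hat B$ a Brownian motion and $A_s\ge s/K^2$. Then use the survival probability of Brownian motion with drift.

Define
$$Q^c_t(\delta)=\sup_{t/2\le s\le t}\ \sup_{x\in\mathbb R}\big[P'(|X_s-x|\le\delta)+P'(|M_s|\le\delta)\big].$$

**Lemma 4.** For $\kappa\in(0,1)$, $\varepsilon>0$ and $t\in(0,T]$, we have $E\,Q^c_t(\varepsilon\sqrt t)\le C\varepsilon^{1-\kappa}$.

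*Proof.* We may condition on $\xi=x_0$ and assume $R:=\varepsilon^{-\kappa/3}\ge2$. Call an event negligible if its probability is $O(\varepsilon^p)$ for every $p$, uniformly in $c,t,x_0$.

Given $h\in(0,t/2]$, let $H(s)=(s\wedge h)/\sqrt h$. For $z\in[0,1]$ let $X^z$ be the solution driven by $B+zH$. Linearising the difference of the equations gives
$$X^z_s-X^{z'}_s=(z-z')\int_0^s\frac{Z_s}{Z_v}\,\beta_v(X^{z'}_v)\,\dot H(v)\,dv.$$
Here $Z$ is a stochastic exponential with diffusion coefficients bounded by $K$ and drift bounded by $K(1+\dot H)$. Thus all moments of $\sup Z^{\pm1}$ are bounded.

Let $\Delta=3R\varepsilon\sqrt{t/h}$ and $\mathcal Z=[0,1]\cap\Delta\mathbb Z$, so that $1/\Delta\le|\mathcal Z|\le1+1/\varepsilon$. By a union bound there is an event $\mathcal G$, with negligible complement, on which for all $z,z'\in\mathcal Z$
$$0\le X^z-X\le R\sqrt h,\qquad X^z_s-X^{z'}_s\ge3\varepsilon\sqrt t\quad\text{if }z>z',\ s\ge h.\tag{7}$$
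The Cameron–Martin formula gives $P'(X\in\mathcal A)\le E'[1_{\mathcal A}(X^z)e^{|B_h|/\sqrt h}]$. Averaging over $\mathcal Z$, we obtain, for all measurable sets of paths $\mathcal A$ simultaneously,
$$P'(X\in\mathcal A)\le R\Delta\,E'\big[1_{\mathcal G}\,\#\{z\in\mathcal Z:X^z\in\mathcal A\}\big]+R\,P'(\mathcal G^c)+C\varepsilon.\tag{8}$$

For $\mathcal A=\{|X_s-x|\le\varepsilon\sqrt t\}$ take $h=t/2$. By (7) the count in (8) is at most one. So the expected supremum over $s$ and $x$ is at most $CR^2\varepsilon$.

Now let $\mathcal A=\{|M_s|\le\varepsilon\sqrt t\}$. If $x_0\le2\varepsilon\sqrt t$, apply (6) to the larger event $\{M_{t/2}\ge-\varepsilon\sqrt t\}$. Otherwise put $y=x_0\wedge\sqrt t$ and $\sqrt h=y/R$. By (4), we may include the condition $M_h\ge x_0/2$ in $\mathcal G$.

On $\mathcal G$, if $X^z\in\mathcal A$, then the minimum of $X^z$ on $[0,s]$ is attained after time $h$. By (7), $X^{z'}\notin\mathcal A$ for $z'<z$, and $M_{t/2}\ge-\varepsilon\sqrt t-y\ge-2x_0$. So the count is at most $1\{M_{t/2}\ge-2x_0\}$, whose expectation is at most $Cy/\sqrt t$ by (6). The resulting bound is $CR\Delta y/\sqrt t+C\varepsilon\le CR^3\varepsilon$. ∎

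Write $\mathsf E^c_s(x,y)=\{X^c_s>x,\ M^c_s>y\}$. Then $\nu^c_s(x,\infty)=P'(\mathsf E^c_s(x,0))$.

**Lemma 5.** For $\kappa\in(0,1)$, $\varepsilon>0$ and $t\in(0,T]$,
$$E\Big[\sup P'\big(\mathsf E^c_s(x,y)\,\triangle\,\mathsf E^{\tilde c}_s(x,y)\big)\,;\ \|c-\tilde c\|_t\le\varepsilon\sqrt t\Big]\le C\varepsilon^{1-\kappa},$$
where the supremum is over $s\in[t/2,t]$, $x\in\mathbb R$ and $|y|\le\varepsilon\sqrt t$. In particular the same bound holds for $\sup_{s\in[t/2,t]}d(\nu^c_s,\nu^{\tilde c}_s)$.

*Proof.* Assume $\varepsilon<1$ and let $\delta=\varepsilon^{1-\kappa/2}\sqrt t$. The supremum is at most $P'(\sup_{s\le t}|X^c_s-X^{\tilde c}_s|>\delta)+Q^c_t(2\delta)$. Apply (5), and Lemma 4 with $\kappa/2$. ∎

The next proof uses a moving barrier, as in parabolic growth lemmas. We write $|\cdot|$ for Lebesgue measure.

**Lemma 6.** There is $\alpha=\alpha(K)\in(0,1]$ such that, almost surely, $\Gamma^c$ is continuous and strictly increasing, and
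$$|\{t:|\Gamma^c_t-\theta|\le\varepsilon\}|=O(\varepsilon^\alpha)\quad\text{as }\varepsilon\to0,\text{ for every }\theta>0.$$

*Proof.* By Lemma 4, almost surely $P'(M_s=0)=0$ for all $s>0$. Also $\tau>0$. This gives continuity.

Fix $t_0>0$, and choose $x_0\ge0$ with $\nu_0(x_0,x_0+\sqrt{t_0})>0$. For $t_0\le t<t+h\le T$ and $s\le t+h$, put
$$R(s)=\sqrt{h+(t-s)^+},\qquad g(s)=x_0\Big(1-\frac st\Big)^+-\frac{2(s-t)^+}{\sqrt h},\qquad Y_s=\frac{X_s-g(s)}{R(s)}.$$
Let $f(y)=(y(2-y))^+$ and $\psi=f^n$, and set $m_s=E'[\psi(Y_s);\,\tau>s\wedge t]$. Then $m_0$ is bounded below uniformly in $t$ and $h$. Since $\psi(Y_{t+h})>0$ forces $X_{t+h}<0$,
$$m_{t+h}\le\Gamma^c_{t+h}-\Gamma^c_t.$$

Take $p=1/(2K^4)$, and $n\ge3$ so large that $n^2/(2K^2)-2K^2n\ge4$. Then $an(n-1)-(1+p)n^2\gamma^2\ge4$.

Killing before time $t$ produces no jump, because $\psi(Y_\tau)=0$ there. By Itô's formula and Cauchy–Schwarz, the drift of $m^{-p}$ is at most $-pm^{-p-1}E'[\mathcal R;\,\tau>s\wedge t,\ 0<Y_s<2]$, where
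$$\mathcal R=\frac{b-\dot g-\dot RY}{R}\,\psi'+\frac1{2R^2}\Big(a\psi''-(1+p)\gamma^2\frac{\psi'^2}{\psi}\Big).$$
Let $q=K+|\dot g|+2|\dot R|$. On $(0,2)$ we have $f''=-2$ and $f'^2=4(1-f)$. Young's inequality therefore gives
$$\mathcal R\ge f^{n-2}\Big(\frac{2f'^2}{R^2}-\frac{nqf|f'|}R-\frac{2nK^2f}{R^2}\Big)\ge-C_K(R^{-2}+q^2)\,\psi,$$
where $C_K$ denotes a constant depending only on $K$.

Stop when $m$ falls to a small level, apply Gronwall's inequality, and let the level tend to zero. It follows that $m$ stays positive and
$$E\,m_{t+h}^{-p}\le m_0^{-p}\exp\Big(C_K\int_0^{t+h}(R^{-2}+q^2)\,ds\Big)\le C'h^{-C_K},$$
with $C'$ independent of $t$ and $h$.

Hence $P(\Gamma^c_{t+h}-\Gamma^c_t\le h^{1/\alpha})\le C'h^2$ for a suitable $\alpha(K)$. By Borel–Cantelli, almost surely $\Gamma^c$ increases by more than $h^{1/\alpha}$ on every dyadic interval in $[t_0,T]$ of sufficiently small length $h$. Letting $t_0\downarrow0$ along a sequence proves the remaining claims. ∎

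## 3. A law of large numbers uniform in the feedback

Suppose now that $\Omega$ also carries the $\xi_i$, which are measurable at time zero, and the $B^i$, which are Brownian motions for its filtration.

Let $(J,\ell)$ be any adapted, right-continuous, nondecreasing process with values in $\{0,\dots,k\}\times[0,1]$. It may depend on all the particles. We identify it with the environment $c_t=\mathfrak c_{J_t}(t,\cdot,\ell_t)$. Let $\nu^{N,c}$ be the empirical measure of the survivors among $N$ particles driven by $(\xi_i,B^i,W)$ in this environment.

**Proposition 7.** For $\kappa>0$, uniformly in $(J,\ell)$ and $t\in(0,T]$,
$$E\sup_{t/2\le s\le t}d(\nu^{N,c}_s,\nu^c_s)\le CN^{-1/2+\kappa}.$$

We use the relative deviation inequalities of Vapnik and Chervonenkis [1, Theorem 5.1] in the following form. Suppose a class of sets cuts out at most $\mathsf S$ subsets from any $2N$ points, and let $P_N$ be the empirical measure of $N$ independent samples from $P'$. Then with probability at least $1-2\eta$, every set $\mathsf E$ in the class satisfies
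$$|(P_N-P')(\mathsf E)|\le C\Big(\sqrt{P'(\mathsf E)\mathsf H/N}+\mathsf H/N\Big),\qquad \mathsf H=\log(4\mathsf S/\eta),\tag{9}$$
where $C$ is universal.

*Proof.* Assume $N\ge2$ and $\kappa<1$.

*Step 1: discretisation.* Let $\underline s$ be the last point of the grid $(t/N)\mathbb Z$ not exceeding $s$. Choose $m$ with $2^m\le\sqrt N<2^{m+1}$. For $0\le n\le m$ define the adapted process
$$u^n_s=\big(J_{\underline s},\,2^{-n}\lfloor2^n\ell_{\underline s}\rfloor\big),\qquad s\le t.$$
By monotonicity,
$$\|c-u^n\|_t^2\le Ct(4^{-n}+N^{-1})\le Ct4^{-n}.\tag{10}$$
Let $\mathcal U_n$ be the set of deterministic nondecreasing step paths on this grid with values in $\{0,\dots,k\}\times(2^{-n}\mathbb Z\cap[0,1])$. Such a path is determined by the first time it reaches each level, so $|\mathcal U_n|\le(N+2)^{2^n+k}$. Both $u^n$ and $u^{n-1}$ take values in $\mathcal U_n$.

For deterministic $u$, the solution $X^u$ is a Borel function $\Phi^u(W,\xi,B)$. Letting $\delta\to0$ in (5), with $R=\delta^{-1/2}$, shows that $X^{u^n}=\Phi^u(W,\xi,B)$ almost surely on $\{u^n=u\}$. The same holds for each of the $N$ particles. Thus bounds that hold for all $u\in\mathcal U_n$ can be evaluated at $u=u^n$.

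*Step 2: chaining.* Put $\delta=N^{\kappa-1/2}\sqrt t$. In this step $s$ ranges over grid points in $[t/2,t]$, $x\in\mathbb R$, and $y=\pm\delta$. Let $P_N$ be the empirical measure of $(\xi_i,B^i)_{i\le N}$.

Condition on $W$. Apply (9), with $\eta=1/N$, to the class of sets
$$\mathsf E^u_s(x,y)\quad\text{and}\quad \mathsf E^u_s(x,y)\setminus\mathsf E^{u'}_s(x,y),\qquad u,u'\in\mathcal U_n.$$
When only $x$ varies, sets of either type cut out at most $4N+1$ subsets from $2N$ points. Hence $\mathsf H\le C2^n\log N$.

Set $p_0=1$ and $p_n=\sup_{s,x,y}P'(\mathsf E^{u^n}_s(x,y)\triangle\mathsf E^{u^{n-1}}_s(x,y))$. By (10) and Lemma 5 with $\varepsilon=CN^\kappa2^{-n}$, we have $Ep_n\le CN^{2\kappa}2^{-n}$. Telescoping over $n$ gives
$$
\begin{aligned}
E\sup_{s,x,y}\big|(P_N-P')(\mathsf E^{u^m}_s(x,y))\big|
&\le C\sum_{n=0}^m\Big(\sqrt{\frac{2^n\log N\;Ep_n}{N}}+\frac{2^n\log N}N\Big)\\
&\le CN^{2\kappa-1/2}.
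\end{aligned}\tag{11}
$$

*Step 3: returning to $c$.* By (4), (5) and (10), outside an event of probability $O(1/N)$, all $N$ particles and the tagged particle satisfy
$$|X^c_v-X^{u^m}_{v'}|\le\delta\qquad\text{whenever }v,v'\le t,\ |v-v'|\le t/N.$$
Let $s\in[t/2,t]$, and let $s'$ be the first grid point not below $s$. For each of these particles,
$$\mathsf E^{u^m}_{s'}(x+\delta,\delta)\subset\mathsf E^c_s(x,0)\subset\mathsf E^{u^m}_{s'}(x-\delta,-\delta).$$
The two outer sets differ in $P'$-measure by at most $Q^{u^m}_t(\delta)$. Now use (11) and Lemma 4, and rename $\kappa$. ∎

## 4. Stability

Let $\lambda\ge1$ and $w(x)=e^{-\lambda|x|}$. For functions of $x$, write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2((0,\infty),w\,dx)$.

**Lemma 8.** Any solution $\nu$ of the linear equation in an environment $c$ equals $\nu^c$. For almost every $(t,\omega)$ it has a density $V_t$, and $E\int_0^T\|V_t\|^2dt<\infty$. For two environments, $D_t(x)=\nu^c_t(x,\infty)-\nu^{\tilde c}_t(x,\infty)$ satisfies
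$$d\|D\|^2+\frac{\|D'\|^2}{2K^2}\,dt\le C_K\big(\lambda^2\|D\|^2+|c_t-\tilde c_t|^2\|V\|^2\big)\,dt+d\mathcal M,\tag{12}$$
where $\mathcal M$ is a martingale.

*Proof.* By bounded pointwise approximation, the equation holds for all $\phi\in C_b^2[0,\infty)$ with $\phi(0)=0$.

*Mass near the boundary.* Take $\phi(y)=\delta^2(1-e^{-y/\delta})$ with $\delta\le1/(4K^3)$. Then $b\phi'+\frac12a\phi''\le-e^{-y/\delta}/(4K^2)$, so
$$E\int_0^T\nu_t(e^{-\cdot/\delta})\,dt\le4K^2\delta^2.\tag{13}$$

*Existence of a density.* Let $\varphi$ be the centred Gaussian density of variance $\delta^2$, and put
$$\mathsf T^\pm\mu(x)=\int\big(\varphi(x-y)\pm\varphi(x+y)\big)\,\mu(dy).$$
Let $F^\delta_t(x)$ be the integral of $y\mapsto\int_{x-y}^{x+y}\varphi$ against $\nu_t$, and let $v=\mathsf T^-\nu$. Then $0\le F^\delta\le1$, $(F^\delta)'=-v$, and
$$dF^\delta=\big[\mathsf T^+(b\nu)-\tfrac12(\mathsf T^-(a\nu))'\big]\,dt+\mathsf T^+(\gamma\nu)\,dW.$$
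Since $\mathsf T^-(a\nu)(0)=0$, integration by parts shows that the drift of $\|F^\delta\|^2$ is
$$2\langle F^\delta,\mathsf T^+(b\nu)\rangle-\langle v+\lambda F^\delta,\mathsf T^-(a\nu)\rangle+\|\mathsf T^+(\gamma\nu)\|^2.\tag{14}$$
For $g\in\{a,b,\gamma\}$,
$$|\mathsf T^\pm(g\nu)-gv|(x)\le C\int\big(|x-y|\varphi(x-y)+\varphi(x)e^{-y/\delta}\big)\,\nu(dy).$$
The norm of the right side is at most $\epsilon_t:=C\delta^{1/2}+C\delta^{-1/2}\nu_t(e^{-\cdot/\delta})$, and $E\int_0^T\epsilon_t^2\,dt\le C\delta$ by (13).

As $a-\gamma^2\ge K^{-2}$, the expression (14) is at most $-\|v\|^2/(2K^2)+C(\lambda^2+\epsilon_t^2)$. So $E\int_0^T\|v\|^2dt$ is bounded uniformly in $\delta$. Weak lower semicontinuity and Fatou's lemma give the density $V$ and its bound.

*Energy inequality.* Let $F_t(x)=\nu_t(x,\infty)$, so that $F'=-V$. For $\psi\in C_c^\infty[0,\infty)$, testing with $\phi(y)=\int_0^yw\psi$ gives
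$$d\langle F,\psi\rangle=\big[\langle bV,\psi\rangle+\tfrac12\langle aV,\psi'-\lambda\psi\rangle\big]dt+\langle\gamma V,\psi\rangle\,dW.$$
This is an equation in the triple $H^1(w)\subset L^2(w)\subset H^1(w)^*$. The solution, the diffusion term and the drift are square integrable on $\Omega\times[0,T]$ in these three spaces respectively. Under these conditions Itô's formula for the squared norm holds [6, Theorem 4.2.5]. For the difference $D$ of two solutions, the drift of $\|D\|^2$ is therefore
$$2\langle bV-\tilde b\tilde V,D\rangle+\langle aV-\tilde a\tilde V,D'-\lambda D\rangle+\|\gamma V-\tilde\gamma\tilde V\|^2.$$
Write $gV-\tilde g\tilde V=-\tilde gD'+(g-\tilde g)V$ and use Young's inequality to obtain (12). The stochastic integral is a martingale because $|D|\le1$.

Taking $\tilde c=c$ and applying Gronwall's inequality gives uniqueness for the linear equation. ∎

**Lemma 9.** For $\kappa,\eta>0$ there are $\lambda$ and $C_1$, depending on $\nu_0$ but not on the environment, such that with probability at least $1-\eta$,
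$$\|V_t\|^4\le\kappa/t+C_1\qquad\text{for all }t\in(0,T].\tag{15}$$

*Proof.* The measure $\bar\nu_t=P'(X_t\in\cdot)$ dominates $\nu^c_t$ and solves the linear equation on $\mathbb R$. Let $\varphi(z)=\delta/(\pi(\delta^2+z^2))$ and $v=\varphi*\bar\nu$. Then
$$dv=\big[\tfrac12(\varphi*(a\bar\nu))''-(\varphi*(b\bar\nu))'\big]dt-(\varphi*(\gamma\bar\nu))'\,dW.$$
Since $|z\varphi'(z)|\le2\varphi(z)$, we have $|(\varphi*(g\bar\nu))'-gv'|\le Cv$ for $g\in\{a,b,\gamma\}$. For $y=\int_{\mathbb R}wv^2$, Itô's formula and integration by parts now give
$$dy\le\Big(-\frac1{2K^2}\int_{\mathbb R}wv'^2+C\lambda^2y\Big)dt+\chi y\,dW,\qquad|\chi|\le C\lambda.$$

Apply Nash's inequality $\|f\|_{L^2}^6\le C\|f'\|_{L^2}^2\|f\|_{L^1}^4$ to $f=w^{1/2}v$. With $m=\int w^{1/2}v$, the drift of $y$ is at most $-y^3/(Cm^4)+C\lambda^2y$.

Let $dZ=Z(C\lambda^2dt+\chi\,dW)$ with $Z_0=1$. Then $y/Z$ is absolutely continuous, and $\frac d{dt}(y/Z)^{-2}\ge Z^2/(Cm^4)$. Hence
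$$t\,y_t^2\le C\sup_{s\le t}(Z_t/Z_s)^2\,m_s^4.$$
Moreover $m_s\le\nu_0(w^{1/2})+\lambda E'|X_s-\xi|+o(1)$ as $\delta\to0$, uniformly. Cauchy–Schwarz, Doob's inequality, (4) and lower semicontinuity give
$$E\sup_{t\le t_0}t\|V_t\|^4\le Ce^{C\lambda^2t_0}\big(\nu_0(e^{-\lambda\cdot/2})+\lambda\sqrt{t_0}\big)^4.$$

Since $\nu_0$ is carried by $(0,\infty)$, we can choose $\lambda$ large and then $t_0$ small so that the right side is at most $\kappa\eta/2$. Markov's inequality handles $t\le t_0$. The same bound with $T$ in place of $t_0$ handles $t\ge t_0$. ∎

**Proposition 10.** Suppose that
$$|c_s-\tilde c_s|\le K|\Gamma^c_s-\Gamma^{\tilde c}_s|+e_s,$$
where $e\ge0$ is bounded and progressive. Put $I_t=\int_0^ts^{-1/2}e_s^2\,ds$. For all $A,\kappa>0$, uniformly in $(c,\tilde c,e)$,
$$P\Big(I_t\le\varepsilon^2\sqrt t\ \text{ for all }t\in[\varepsilon^A,T],\quad\sup_{\varepsilon^A\le t\le T}d(\nu^c_t,\nu^{\tilde c}_t)>\varepsilon^{1-\kappa}\Big)\to0\quad\text{as }\varepsilon\to0.$$

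*Proof.* We have $|\Gamma^c-\Gamma^{\tilde c}|=|D(0)|$, and
$$|D(0)|^2=-\int_0^\infty(wD^2)'\le2\|D\|\|D'\|+\lambda\|D\|^2.\tag{16}$$
Inserting this in (12) gives, with $C_0$ depending only on $K$,
$$d\|D\|^2+\frac{\|D'\|^2}{4K^2}\,ds\le C_0(\lambda^2+\|V\|^4)\|D\|^2ds+C_0e^2\|V\|^2ds+d\mathcal M.\tag{17}$$

Fix $\eta>0$ and $\kappa<1/3$. Apply Lemma 9 with $\kappa/(4C_0)$ in place of $\kappa$, and let $G$ be the resulting event (15). Constants may now depend on $\lambda$ and $C_1$.

Fix $t$ and put $s_0=\varepsilon^4t$. Since $\nu^c_s(x,\infty)=P'(X_{s\wedge\tau}>x)$,
$$E\|D_{s_0}\|^2\le\mathbb E|X_{s_0\wedge\tau}-\tilde X_{s_0\wedge\tilde\tau}|\le C\varepsilon^2\sqrt t.$$
Let $S$ be the infimum, capped at $t$, of the times $s\ge s_0$ at which either $I_s>\varepsilon^2\sqrt t$, or the bound in (15) has failed on a subset of $[0,s]$ of positive measure. Then $\int_{s_0}^Se^2\|V\|^2\le C\varepsilon^2\sqrt t$. The Gronwall factor in (17) is at most $C(t/s_0)^{\kappa/4}=C\varepsilon^{-\kappa}$. Therefore
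$$\sup_{s_0\le s\le t}E\|D_{s\wedge S}\|^2+E\int_{s_0}^S\|D'\|^2ds\le C\varepsilon^{2-\kappa}\sqrt t.$$
By (16) and Cauchy–Schwarz, $E\int_{s_0}^S|D(0)|^2ds\le C\varepsilon^{2-\kappa}t$.

On $G_t:=G\cap\{I_t\le\varepsilon^2\sqrt t\}$ we have $S=t$ and $\int_0^te^2\le\varepsilon^2t$. Also $\int_0^{s_0}|D(0)|^2\le\varepsilon^4t$. So
$$E\big[\|c-\tilde c\|_t^2;\,G_t\big]\le C\varepsilon^{2-\kappa}t.$$
Thus $\|c-\tilde c\|_t\le\varepsilon^{1-\kappa}\sqrt t$ on $G_t$, outside an event of probability $C\varepsilon^\kappa$. Lemma 5 and Markov's inequality then give
$$P\Big(G_t,\ \sup_{t/2\le s\le t}d(\nu^c_s,\nu^{\tilde c}_s)>\varepsilon^{1-3\kappa}\Big)\le C\varepsilon^\kappa.$$
Sum over the $O(\log(1/\varepsilon))$ values $t=2^{-n}T\ge\varepsilon^A$. Since $\eta$ and $\kappa$ are arbitrary, the claim follows. ∎

## 5. Proofs of Theorems 1 and 2

### Uniqueness

A solution of (2) solves the linear equation in its own environment $c$. So it equals $\nu^c$ by Lemma 8, and its loss is continuous and strictly increasing by Lemma 6.

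For two solutions, let $e=2K\,1\{\jmath(L)\ne\jmath(\tilde L)\}$ and $S=\inf\{t:e_t>0\}\wedge T$. Apply Proposition 10 with each rational $t\le T$ as the horizon. It shows that the solutions agree on $(0,t]$, almost surely on $\{S\ge t\}$. By continuity, $L=\tilde L$ on $[0,S]$.

Both $\jmath(L)$ and $\jmath(\tilde L)$ are right-continuous and integer-valued. If $S<T$, they therefore agree for a short time after $S$, which contradicts the definition of $S$. So the two environments coincide, and hence so do the solutions.

### Existence and convergence

For $0\le j\le k$, let *system $j$* be (1) with only the thresholds $\theta_1,\dots,\theta_j$. Denote its empirical measure, loss and environment by $\nu^{N,j}$, $L^{N,j}$ and $c^{N,j}$.

For $i\le j$, systems $i-1$ and $j$ agree up to and including the first time the loss is at least $\theta_i$. So the regime of system $j$ is
$$J^{N,j}_t=\sum_{i\le j}1\{L^{N,j}_t\ge\theta_i\}=\sum_{i\le j}1\{L^{N,i-1}_t\ge\theta_i\}.\tag{18}$$
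Put $\zeta^N_t=d(\nu^{N,j}_t,\nu^{c^{N,j}}_t)$. Proposition 7 gives, for every $A$,
$$\sup_{0<t\le T}E\zeta^N_t\to0,\qquad\sup_{N^{-A}\le t\le T}\zeta^N_t\prec N^{-1/2}.\tag{19}$$
By (4), for every $N$ and every environment $c$,
$$EL^{N,j}_t,\ E\Gamma^c_t\ \le\ \nu_0((0,t^{1/4}])+C\sqrt t.\tag{20}$$

We show by induction on $j$ that $L^{N,j}$ converges, uniformly in probability, to a continuous strictly increasing process $L^j$.

By (18) and the induction hypothesis, which is empty for $j=0$, $J^{N,j}$ converges in $dt\otimes P$-measure to
$$J^j_t=\sum_{i\le j}1\{L^{i-1}_t\ge\theta_i\}.$$
Apply Proposition 10 to $c^{N,j}$ and $c^{N',j}$, with
$$e=K(\zeta^N+\zeta^{N'})+2K\,1\{J^{N,j}\ne J^{N',j}\}.$$
Here $I_T\to0$ in probability as $N,N'\to\infty$. Let first $N,N'\to\infty$ and then $\varepsilon\to0$. Together with (19), this shows that $L^{N,j}$ is Cauchy in probability, uniformly on each $[t_0,T]$. By (20) and monotonicity, the same holds on $[0,T]$.

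Call the limit $L^j$, and put $c^j_t=\mathfrak c_{J^j_t}(t,\cdot,L^j_t)$ and $\nu^j=\nu^{c^j}$. Then $\|c^{N,j}-c^j\|_T\to0$ in probability. By Lemma 5 and (19),
$$\sup_{t_0\le t\le T}d(\nu^{N,j}_t,\nu^j_t)\to0\quad\text{in probability, for each }t_0>0.\tag{21}$$
Hence $L^j=\Gamma^{c^j}$, which is continuous and strictly increasing. This closes the induction. Passing to the limit in the first expression in (18) shows that $J^j_t=\sum_{i\le j}1\{L^j_t\ge\theta_i\}$ for almost every $t$. In particular $\nu=\nu^k$ solves (2).

Now carry out the construction once with the even-indexed and once with the odd-indexed pairs $(\xi_i,B^i)$. By uniqueness, both give the same $\nu_t$. The two versions are conditionally independent given $(W_s)_{s\le t}$, so $\nu_t$ is a function of $(W_s)_{s\le t}$. The conditional-law representation follows from $\nu=\nu^{c^k}$.

Finally, $\mu(\phi)=\phi(0)\mu(0,\infty)+\int_0^\infty\phi'(x)\mu(x,\infty)\,dx$. So (21) gives convergence of $\nu^N_t(\phi)$ on $[t_0,T]$. On $[0,t_0]$, use (4), (20) and the law of large numbers for $\nu^N_0(\phi)$, and let $t_0\to0$. This proves Theorem 1. ∎

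### From occupation times to rates

Put
$$\Lambda_i(\varepsilon)=|\{t\le T:|L^{i-1}_t-\theta_i|\le\varepsilon\}|.$$
For $\alpha\in(0,1]$, call the thresholds *$\alpha$-regular* if, for each $i$, the variables $\varepsilon^{-\alpha}\Lambda_i(\varepsilon)$, $0<\varepsilon\le1$, are bounded in probability. Let $h_i=h_i^N$ be the Lebesgue measure of the set of times at which $1\{L^{N,i-1}_t\ge\theta_i\}\ne1\{L^{i-1}_t\ge\theta_i\}$.

We claim that for $\alpha$-regular thresholds, with $r_j=\frac12(\alpha/2)^j$ and for every $A$,
$$h_j\prec N^{-2r_j}\quad(j\ge1),\qquad\sup_{N^{-A}\le t\le T}d(\nu^{N,j}_t,\nu^j_t)\prec N^{-r_j}\quad(j\ge0).\tag{22}$$

We argue by induction on $j$. By (20), we may work on the event that all the losses $L^{N,i}$ and $L^i$ are below $\theta_1$ at a fixed time $t_0$. For small $t_0$, its probability is as close to one as we wish, uniformly in $N$. On this event, for $j\ge1$,
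$$h_j\le\Lambda_j\Big(\sup_{[t_0,T]}|L^{N,j-1}-L^{j-1}|\Big)\prec N^{-\alpha r_{j-1}}=N^{-2r_j}.$$
Compare $c^j$ with $c^{N,j}$, using $e=K\zeta^N+2K\,1\{J^{N,j}\ne J^j\}$. For every $A$,
$$\sup_{t\ge N^{-A}}\frac{I_t}{\sqrt t}\le C\Big(\sup_{s\ge N^{-A-2}}(\zeta^N_s)^2+\frac1N+\frac1{t_0}\sum_{i\le j}h_i\Big)\prec N^{-2r_j}.$$
Proposition 10 with $\varepsilon=N^{\kappa-r_j}$, together with (19), proves (22).

Lemma 6 now gives part (a). The last assertion of Theorem 2 follows from (3) and (20) by taking $A$ large. For (b) and (c) it remains to prove $1$-regularity.

### Proof of (b)

The finite measure $\mu_i=E\int_0^T\delta_{L^{i-1}_t}\,dt$ depends only on $\theta_1,\dots,\theta_{i-1}$. By the Hardy–Littlewood maximal theorem, for almost every $\theta_i$,
$$\sup_{\varepsilon>0}\varepsilon^{-1}E\Lambda_i(\varepsilon)=\sup_{\varepsilon>0}\varepsilon^{-1}\mu_i[\theta_i-\varepsilon,\theta_i+\varepsilon]<\infty.$$
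The measure $\mu_i$ is a Borel function of the earlier thresholds. Indeed, it is the weak limit of its $N$-particle versions, which depend on each threshold $\theta$ only through $\lceil N\theta\rceil$. Fubini's theorem finishes the proof.

### Proof of (c)

Put $\theta_0=0$, and let $S$ be the time at which $L^{i-1}$ reaches $\theta_{i-1}$. We need only consider the event $\{S<T\}$ and $\varepsilon<(\theta_i-\theta_{i-1})/2$.

Condition on the past at $S$. Write $\mathfrak c_{i-1}=(b,\beta,\gamma)$ and $\hat W=W_{S+\cdot}-W_S$, extending $W$ beyond $T$. For $t\le T$ and $z\in[0,1]$, set
$$f(t,z)=\int\nu^{i-1}_S(dx)\,P'\big(x+bs+\beta(B_s+zs)+\gamma\hat W_s>0\ \text{ for all }s\le t\big).$$
Then $L^{i-1}_{S+t}=1-f(t,0)$. So $\Lambda_i(\varepsilon)\le\Lambda(\varepsilon,0)$, where
$$\Lambda(\varepsilon,z)=|\{t\le T:|1-f(t,z)-\theta_i|\le\varepsilon\}|.$$
Since $f(t,z)\ge f(t,0)\to1-\theta_{i-1}$ as $t\to0$, only times $t\ge t_1$ contribute, for some random $t_1>0$.

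If $\gamma=0$, the explicit first-passage density shows that $\partial_tf(t,0)$ is continuous and negative for $t>0$. So $\Lambda(\varepsilon,0)=O(\varepsilon)$.

If $\gamma\ne0$, write $B_s=B^\circ_s+sZ$, where $B^\circ$ is a Brownian bridge on $[0,T]$ and $Z$ is an independent Gaussian variable with density $\varphi$. Survival to time $t$ means
$$Z+z>\Xi_t:=\max_{0<s\le t}\frac{-(x+bs+\beta B^\circ_s+\gamma\hat W_s)}{\beta s}.$$
The process $\Xi$ is finite and nondecreasing. Hence, on $[t_1,T]\times[0,1]$,
$$\partial_zf\ge\int\nu^{i-1}_S(dx)\,E'\min_{[\Xi_{t_1}-1,\,\Xi_T]}\varphi>0.$$
By Fubini, $\int_0^1\Lambda(\varepsilon,z)\,dz=O(\varepsilon)$ almost surely. So $\Lambda(\varepsilon,U)/\varepsilon$ is bounded in probability, where $U$ is an independent uniform variable on $[0,1]$.

Replacing $z=0$ by $z=U$ amounts to adding the drift $U\beta/\gamma$ to $\hat W$. The resulting law is equivalent to Wiener measure, and boundedness in probability is preserved under an equivalent change of measure. Thus $\Lambda(\varepsilon,0)/\varepsilon$ is bounded in probability. Removing the conditioning completes the proof of Theorem 2. ∎

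## 6. Proof of Theorem 3

The mechanism is as follows. An error $\varepsilon$ in the loss changes the next switching time by about $\varepsilon$. During that interval only one of the two populations feels the common noise, so they are displaced from each other by about $\sqrt\varepsilon$.

For $k=0$ the particles are independent Brownian motions, and the central limit theorem applies. Let $k\ge1$ and $\varrho\le1/2$. Regime $j$ has $\rho=\varrho\,1_{t<j}$. In particular, **system $j$ has no common noise after time $j$**.

Let $L^*_t=P'(\min_{s\le t}(\xi+B_s)\le0)$, and consider thresholds in the open set
$$\prod_{j=1}^k\big(L^*_{j-0.6},\,L^*_{j-0.4}\big).$$
Let $T_j$ and $T^N_j$ be the first times at which $L^{j-1}$ and $L^{N,j-1}$ are at least $\theta_j$. Every environment here is within $O(\varrho)$ of $(0,1,0)$. So by Lemma 5, if $\varrho$ is small, the event
$$G=\{j-0.7<T_j<j-0.3\ \text{ for all }j\}$$
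has probability at least $1/2$ for all these thresholds.

Almost all of these thresholds are $1$-regular. Fix such a choice. Then (22) holds with $r_j=2^{-j-1}$. We work on $G$ and discard events whose probability tends to zero. We may thus assume that $T^N_j\in[j-\frac34,j-\frac14]$ and $h_j=|T^N_j-T_j|$.

Write $Y_N\succ N^{-r}$ if $P(G,\,Y_N\le N^{-r-\kappa})\to0$ for all $\kappa>0$. We prove, for $1\le j\le k$,
$$(\mathrm A_j)\quad h_j\succ N^{-2r_j},\qquad\qquad(\mathrm B_j)\quad\inf_{j+1/4\le t\le j+1}|L^{N,j}_t-L^j_t|\succ N^{-r_j}.$$
The theorem follows from $(\mathrm B_k)$.

**Proof of $(\mathrm A_1)$.** The time $T^N_1$ is a sample quantile of independent Brownian hitting times, whose density is positive and continuous. The central limit theorem for quantiles applies.

**$(\mathrm B_j)$ implies $(\mathrm A_{j+1})$.** After time $j$, the particles of system $j$ move as independent Brownian motions. So no two are absorbed at once, and $|L^{N,j}(T^N_{j+1})-\theta_{j+1}|\le1/N$. For the same reason $L^j$ is Lipschitz on $[j+\frac14,j+1]$, with a universal constant. Therefore
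$$Ch_{j+1}\ge|L^j(T^N_{j+1})-\theta_{j+1}|\ge|L^j-L^{N,j}|(T^N_{j+1})-\frac1N\succ N^{-r_j}=N^{-2r_{j+1}}.$$

**$(\mathrm A_j)$ implies $(\mathrm B_j)$.** Let
$$S=T_j\wedge T^N_j,\qquad S'=T_j\vee T^N_j,\qquad \Upsilon=\varrho(W_{S'}-W_S).$$
The times $S$ and $S'$ are determined by system $j-1$ and its limit. They are therefore independent of the increments of $W$ after time $j-1$. Given these times, $\Upsilon$ is centred Gaussian with variance $\varrho^2h_j$. Thus
$$|\Upsilon|\succ N^{-r_j},\tag{23}$$
and we may assume $|\Upsilon|\le1$.

*Removing the earlier errors.* Let $\hat c$ equal $c^j$ before $S$ and $c^{N,j}$ from $S$ on. Then $\|\hat c-c^{N,j}\|_T^2\le C\sum_{i<j}h_i$. By (22), Lemma 5 and (19),
$$\sup_{j\le t\le j+1}|L^{N,j}_t-\Gamma^{\hat c}_t|\prec N^{-r_{j-1}}=N^{-2r_j}.\tag{24}$$
The environments $\hat c$ and $c^j$ differ only on $[S,S')$. On that interval one has $\rho=\varrho$ and the other has $\rho=0$.

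*The state at time $S$.* The two environments give the same density $V$ at time $S$. It is obtained from the nonzero measure $\nu^j_{j-1}$ by running the Dirichlet heat flow for a time in $[\frac14,\frac34]$. Extend $V$ by zero to $\mathbb R$. The explicit heat kernel shows that:

- $V(x)\le Cx^+$;
- $V''$ is a measure of total variation at most $C$;
- on each interval $[1,n]$, $V$ has a positive random lower bound that does not depend on $N$.

*The effect of the interval $[S,S']$.* Let $t\in[j+\frac14,j+1]$. Let $\pi_t(x)$ be the $P'$-probability that a particle started from $x$ at time $S'$ survives to time $t$, with $\pi_t(x)=0$ for $x\le0$. This function is nondecreasing and is the same for both environments. In either environment, the survival probability at time $t$ is $E'[\pi_t(X_{S'});\,\tau>S']$.

The coefficients do not depend on $x$, so under $P'$ the increments of $X$ after $S$ are independent of its past. Since $V(x)\le Cx^+$, replacing $\{\tau>S'\}$ by $\{\tau>S\}$ costs at most
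$$CE'\sup_{[S,S']}|X-X_S|^2\prec N^{-2r_j},$$
by (22) and Lévy's modulus of continuity.

The idiosyncratic increment over $[S,S']$ convolves $V$ with a centred Gaussian of variance at most $h_j$. By the bound on $V''$, this changes $V$ by at most $Ch_j$ in $L^1$. The common increment is $\Upsilon$ in one environment and $0$ in the other. Since $\pi_t$ is monotone,
$$|\Gamma^{\hat c}_t-L^j_t|=\int V(x)\,|\pi_t(x+\Upsilon)-\pi_t(x)|\,dx+\mathrm{err}_t,\qquad\sup_t|\mathrm{err}_t|\prec N^{-2r_j}.\tag{25}$$

*A lower bound for the integral.* On $[S',t]$ the common displacement is at most $2\sup_{[0,T]}|W|$, and the total idiosyncratic variance lies in $[\frac14,2]$. So there are random $q>0$ and $n\ge3$, not depending on $N$ or $t$, such that $\pi_t(2)\le1-q$ and $\pi_t(n-1)\ge1-q/2$. By monotonicity,
$$\int_1^n|\pi_t(x+\Upsilon)-\pi_t(x)|\,dx\ge|\Upsilon|\big(\pi_t(n-1)-\pi_t(2)\big)\ge q|\Upsilon|/2.$$
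Hence the integral in (25) is at least $|\Upsilon|$ times a positive random variable that does not depend on $N$ or $t$. Combining (23), (24) and (25) gives $(\mathrm B_j)$. ∎
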